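# Smooth density estimation in Wasserstein distance from a single Kantorovich potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Niles-Weed and Berthet on the minimax rate, in the Wasserstein distance $W_p$, for estimating a Besov density that is bounded below. We also reprove their two-sided comparison between $W_p$ and Besov norms of negative smoothness. Earlier proofs join two measures by a path, or evolve a test function in time. Ours tests the difference of the measures against one optimal Kantorovich potential, whose gradient is controlled by the very distance being estimated. Everything else follows from Hölder's inequality and one-variable calculus.

## 1. Introduction

Optimal transport compares two probability measures by the cost of moving one onto the other. For $1\le p<\infty$, the resulting Wasserstein distance is given by

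$$
W_p^p(\mu,\nu)=\inf\ \mathbb E\|X-Y\|^p ,
$$

where the infimum runs over all couplings of $X\sim\mu$ and $Y\sim\nu$.

In statistics, $\mu$ is usually known only through $n$ independent samples, and in high dimension the empirical measure approaches it slowly. Niles-Weed and Berthet (2022), cited below as [NWB], showed that smoothness helps. If $\mu$ has a density on $[0,1]^d$ that is bounded below and has smoothness $s$, then for $d\ge3$ the minimax rate is $n^{-(1+s)/(d+2s)}$, for every $p$.

The difficulty is that $W_p$ is not a norm when $p>1$, so a decomposition into bias and variance is not directly available. We remove this obstacle with two facts about an optimal Kantorovich potential $u$ for a pair of densities $f,g$:

$$
W_p^p(f,g)\le\int u\,(f-g),\qquad \|\nabla u\|_{L_{p'}(f)}\le p\,W_p^{p-1}(f,g),
$$

where $1/p+1/p'=1$. The first comes from the dual constraint on the diagonal, and the second is a first-order condition. Dividing by $W_p^{p-1}$ leaves a bound that is linear in $f-g$, which we expand in wavelets. The only transport theory we import is Kantorovich duality on a compact set.

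### 1.1 Prior work

The theorems below are due to [NWB]. So are the estimator of Section 4.1 and the hypotheses of Section 4.2, both of which build on Kerkyacharian and Picard (1992). Our contribution is the route to these theorems.

The bound of $W_p$ by a dual Sobolev norm, our Lemma 1, is also known. Peyre (2018) proved it for $p=2$ from the formula of Benamou and Brenier (2000). Dynamic proofs for general $p$ appear in Dolbeault, Nazaret and Savaré (2009) and Nietert, Goldfeld and Kato (2021). Closest to our argument is that of Ledoux (2017), following Ambrosio, Stra and Trevisan (2019). It starts from duality and integrates the Hamilton–Jacobi equation for the Hopf–Lax semigroup. We obtain the same constant without a time variable. The first-order condition we use is classical (Gangbo and McCann, 1996). We know no reference for this derivation of the lemma, though it may be folklore.

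The shortest earlier proof of such rates that we know is that of Divol (2021). It treats bounded densities on the torus with $s=0$, and sketches the case $s>0$. It quotes the Sobolev bound and then applies the Mikhlin, Hausdorff–Young and Rosenthal theorems. Divol (2022) treats manifolds and, for densities also bounded above, improves the logarithm in dimension two. The recent multiscale bound of Zighem (2026) needs no lower bound on the densities, but it controls $W_p^p$ by a norm and so gives different rates.

For the reverse comparison, [NWB] quote a lemma of Maury, Roudneff-Chupin and Santambrogio (2010), which rests on displacement interpolation; see also Loeper (2006). We use a two-point gradient inequality in the manner of Hajłasz (1996). The table lists the substitutions.

| Step | Earlier proofs | This paper |
|---|---|---|
| Linearizing $W_p$ | Benamou–Brenier formula or Hamilton–Jacobi equation | First-order condition for one potential |
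| Passing to coefficients | Vector fields with boundary conditions, or Fourier multipliers | Poincaré inequality on a box |
| Reverse comparison | Displacement interpolation | Hölder's inequality for any coupling |
| Fluctuations | Rosenthal's inequality | $e^x\le 1+x+x^2$ |

## 2. Main results

### 2.1 Problem description and preliminaries

We observe i.i.d. points $X_1,\dots,X_n$, with $n\ge2$, from a density $f$ on $\Omega=[0,1]^d$. Their empirical measure is $\mu_n$. A density and the measure it defines share a symbol.

#### 2.1.1 Wavelets and Besov spaces

As in [NWB], fix an orthonormal wavelet basis $\bigcup_{j\ge-1}\Psi_j$ of $L_2(\Omega)$, such as that of Cohen, Daubechies and Vial (1993). Here $\Psi_{-1}$ is the set of scaling functions. We use only the following standard properties.

- **(W1)** We have $|\Psi_j|\asymp2^{dj}$. Constants lie in the span of $\Psi_{-1}$, so $\int\psi=0$ for $\psi\in\Psi_j$ with $j\ge0$.
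- **(W2)** Each $\psi\in\Psi_j$ vanishes outside a box $I_\psi\subseteq\Omega$ of diameter $\lesssim2^{-j}$, and $\sum_{\psi\in\Psi_j}\mathbf 1_{I_\psi}\lesssim1$. For $j=-1$ we take $I_\psi=\Omega$.
- **(W3)** Each $\psi\in\Psi_j$ satisfies $\|\psi\|_\infty\lesssim2^{dj/2}$ and has Lipschitz constant $\lesssim2^{j+dj/2}$.

For an integrable function or signed measure $h$, put

$$
\beta_\psi(h)=\int\psi\,h,\qquad [h]_{j,p}=2^{dj(\frac12-\frac1p)}\Big(\sum_{\psi\in\Psi_j}|\beta_\psi(h)|^p\Big)^{1/p}.
$$

The Besov norm is

$$
\|h\|_{\mathcal B^s_{p,q}}=\big\|(\beta_\psi(h))_{\psi\in\Psi_{-1}}\big\|_{\ell_p}+\big\|(2^{js}[h]_{j,p})_{j\ge0}\big\|_{\ell_q}\asymp\big\|(2^{js}[h]_{j,p})_{j\ge-1}\big\|_{\ell_q}.
$$

Level $j$ of $h$ is dominated by the envelope

$$
H_j(h)=2^{dj/2}\sum_{\psi\in\Psi_j}|\beta_\psi(h)|\,\mathbf 1_{I_\psi}.
$$

The boxes have bounded overlap and volume $\lesssim2^{-dj}$, so

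$$
\|H_j(h)\|_p\lesssim[h]_{j,p}. \tag{1}
$$

#### 2.1.2 Notation

We write $\|\cdot\|_p$ for the norm of $L_p(\Omega)$, and $L_p(f)$ when Lebesgue measure is replaced by $f$. The mean of $u$ over a box $I$ is $u_I$. Constants in $\lesssim$ and $\asymp$ may depend on $d$, $p$ and the basis. In statistical statements they may also depend on the parameters of the class, but never on $n$ or $f$.

### 2.2 Minimax estimation of smooth densities

Let $\mathcal B^s_{r,q}(L;m)$ be the set of probability densities $f\in L_r(\Omega)$ with $\|f\|_{\mathcal B^s_{r,q}}\le L$ and $f\ge m$. The main theorem is the following.

**Theorem 1** ([NWB], Theorem 1). *Let $1\le p<\infty$ and $s\ge0$. There is an estimator $\hat f$, depending only on $p$ and $s$, such that for all $p\le r<\infty$, $1\le q\le\infty$ and $L,m>0$,*

$$
\sup_{f\in\mathcal B^s_{r,q}(L;m)}\mathbb E\,W_p(f,\hat f)\lesssim
\begin{cases}
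n^{-\frac{1+s}{d+2s}}& d\ge3,\\
n^{-1/2}\log n& d=2,\\
n^{-1/2}& d=1.
\end{cases}
$$

Apart from the logarithm, these rates cannot be improved.

**Theorem 2** ([NWB], Theorem 3). *Let $p,r,q\ge1$, $s\ge0$, $m<1$ and $L>\|1\|_{\mathcal B^s_{r,q}}$. Every estimator $\tilde\mu$ satisfies*

$$
\sup_{f\in\mathcal B^s_{r,q}(L;m)}\mathbb E\,W_p(f,\tilde\mu)\gtrsim
\begin{cases}
n^{-\frac{1+s}{d+2s}}& d\ge2,\\
n^{-1/2}& d=1.
\end{cases}
$$

The condition on $L$ is implicit in [NWB], whose hypotheses are perturbations of the uniform density. For small $L$ the class is empty.

Both theorems follow from a deterministic comparison.

**Theorem 3** ([NWB], Theorem 4). *Let $1\le p<\infty$, and let $f,g$ be probability densities on $\Omega$ with $0<m\le f\vee g\le M$ almost everywhere. Then, with constants independent of $m$ and $M$,*

$$
M^{-1/p'}\|f-g\|_{\mathcal B^{-1}_{p,\infty}}\lesssim W_p(f,g)\lesssim m^{-1/p'}\|f-g\|_{\mathcal B^{-1}_{p,1}} .
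$$

We prove Theorem 3 in Section 3, and Theorems 1 and 2 in Section 4.

One endpoint needs comment. The proof in [NWB] uses that the class is bounded in $L_r$. This follows from the Besov bound when $s>0$, but is an additional convention when $s=0$. Under that convention, Sections 3 and 4 are the whole proof. Without it, they cover every case except $s=0$, $p>2$, which Appendix A supplies.

We do not revisit the results of [NWB] on adaptation, computation, or densities that may vanish.

## 3. Controlling the Wasserstein distance by one potential

### 3.1 Upper bound

We use Kantorovich duality in the following form (Santambrogio, 2015, Chapter 1). For probability densities $f,g$ on $\Omega$, there are continuous functions $u,v$ on $\Omega$ and an optimal coupling $(X,Y)$ of $f$ and $g$ such that

$$
u(x)+v(y)\le\|x-y\|^p\ \text{ for all }x,y,\qquad u(X)+v(Y)=\|X-Y\|^p\ \text{ a.s.} \tag{2}
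$$

Replacing $u(x)$ by $\min_y\{\|x-y\|^p-v(y)\}$ preserves (2), so we may take $u$ Lipschitz.

**Lemma 1.** *For any probability densities $f,g$ on $\Omega$, there is a Lipschitz function $u$ with*

$$
\int u=0,\qquad \|\nabla u\|_{L_{p'}(f)}\le1,\qquad W_p(f,g)\le p\int u\,(f-g).
$$

*Proof.* We may assume $W:=W_p(f,g)>0$. Take $u,v,X,Y$ as in (2). Setting $y=x$ gives $v\le-u$, so

$$
W^p=\int uf+\int vg\le\int u\,(f-g).
$$

Also by (2), almost surely, every $x\in\Omega$ satisfies

$$
u(x)-u(X)\le\|x-Y\|^p-\|X-Y\|^p .
$$

Since $X$ has a density, Rademacher's theorem shows that $X$ is almost surely an interior point at which $u$ is differentiable. Letting $x\to X$ gives $\|\nabla u(X)\|\le p\|X-Y\|^{p-1}$, where $0^0=1$. Hence $\|\nabla u\|_{L_{p'}(f)}\le pW^{p-1}$. Now subtract the mean of $u$ and divide by $pW^{p-1}$. ∎

The wavelet coefficients of $u$ are controlled by the Poincaré inequality on a box $I$:

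$$
\int_I|u-u_I|\le\operatorname{diam}(I)\int_I\|\nabla u\| . \tag{3}
$$

To verify it, pass from $x\in I$ to $y\in I$ one coordinate at a time, and bound the $i$th increment of $u$ by the integral of $|\partial_iu|$ along the whole chord. Averaging over $x$ and $y$ bounds the left side by $\sum_i\ell_i\int_I|\partial_iu|$, where the $\ell_i$ are the side lengths. Cauchy–Schwarz then gives (3).

**Proposition 1.** *If $f\vee g\ge m$, then $W_p(f,g)\lesssim m^{-1/p'}\|f-g\|_{\mathcal B^{-1}_{p,1}}$.*

*Proof.* Suppose first that $f\ge m$. The function $u$ of Lemma 1 then satisfies $\|\nabla u\|_{p'}\le m^{-1/p'}$.

For every $\psi\in\Psi_j$ we have $\beta_\psi(u)=\int(u-u_{I_\psi})\psi$. Indeed, $\int\psi=0$ when $j\ge0$, and $u_{I_\psi}=0$ when $j=-1$. By (3),

$$
|\beta_\psi(u)|\lesssim2^{-j}\,2^{dj/2}\int_{I_\psi}\|\nabla u\| .
$$

In particular, level $j$ of the expansion of $u$ is bounded by $C2^{-j}\|\nabla u\|_\infty$. The expansion therefore converges uniformly and can be integrated term by term against $h=f-g$. Hölder's inequality and (1) give

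$$
\frac{W_p(f,g)}{p}\le\sum_\psi\beta_\psi(u)\beta_\psi(h)\lesssim\sum_j2^{-j}\int\|\nabla u\|\,H_j(h)\lesssim m^{-1/p'}\sum_j2^{-j}[h]_{j,p},
$$

which is the claim.

In general, the midpoint $\rho=(f+g)/2$ satisfies $\rho\ge m/2$. Apply the first case to $(\rho,f)$ and $(\rho,g)$, and use the triangle inequality. ∎

### 3.2 Lower bound

**Proposition 2.** *If $f\vee g\le M$, then $\|f-g\|_{\mathcal B^{-1}_{p,\infty}}\lesssim M^{1/p'}W_p(f,g)$. For $p=1$, the bound holds for arbitrary probability measures on $\Omega$.*

*Proof.* Let $(X,Y)$ be any coupling and put $D=\|X-Y\|$. For $\psi\in\Psi_j$, let $E_\psi$ be the event that $X$ or $Y$ lies in $I_\psi$. Outside this event, $\psi(X)=\psi(Y)=0$. By (W3) and Hölder's inequality,

$$
|\beta_\psi(f-g)|=|\mathbb E[\psi(X)-\psi(Y)]|\lesssim2^{j+dj/2}\,\mathbb P(E_\psi)^{1/p'}\big(\mathbb E\,D^p\mathbf 1_{E_\psi}\big)^{1/p}.
$$

By (W2), $\mathbb P(E_\psi)\lesssim M2^{-dj}$ and $\sum_{\psi\in\Psi_j}\mathbf 1_{E_\psi}\lesssim1$. Taking the $\ell_p$ norm over $\Psi_j$ yields

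$$
2^{-j}[f-g]_{j,p}\lesssim M^{1/p'}(\mathbb ED^p)^{1/p}.
$$

It remains to maximize over $j$ and minimize over couplings. When $p=1$, the factor $\mathbb P(E_\psi)^{1/p'}$ is absent, so no bound on the measures is needed. ∎

Propositions 1 and 2 together prove Theorem 3.

## 4. Wavelet estimation for densities bounded below

### 4.1 Upper bound

We need one moment bound. Its proof is the usual first step toward Bernstein's inequality.

**Lemma 2.** *If $\xi_1,\dots,\xi_n$ are i.i.d. and $|\xi_i|\le B$, then*

$$
\Big(\mathbb E\Big|\frac1n\sum_i(\xi_i-\mathbb E\xi_i)\Big|^p\Big)^{1/p}\lesssim\sqrt{\frac{\mathbb E\xi_1^2}{n}}+\frac Bn .
$$

*Proof.* Put $S=\sum_i(\xi_i-\mathbb E\xi_i)$, $\sigma^2=n\,\mathbb E\xi_1^2+B^2$ and $t=\pm1/\sigma$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $\mathbb Ee^{t\xi_1}\le\exp(t\,\mathbb E\xi_1+t^2\,\mathbb E\xi_1^2)$. Thus $\mathbb Ee^{tS}\le e$ for both signs of $t$. It follows that $\mathbb Ee^{|S|/\sigma}\le2e$, and hence $\mathbb E|S|^p\lesssim\sigma^p$. ∎

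*Proof of Theorem 1.* Let $J$ be the largest integer with $2^{J(d+2s)}\le n$, and put

$$
\tilde f=\sum_{j\le J}\sum_{\psi\in\Psi_j}\beta_\psi(\mu_n)\,\psi .
$$

Let $\hat f$ be a probability density that minimizes $\|\hat f-\tilde f\|_{\mathcal B^{-1}_{p,1}}$ to within $1/n$. The densities of finite norm form a separable set, so a measurable choice is the first suitable term of a fixed dense sequence. Since $f$ competes in this minimization, Proposition 1 gives

$$
W_p(f,\hat f)\lesssim\|f-\hat f\|_{\mathcal B^{-1}_{p,1}}\le2\|f-\tilde f\|_{\mathcal B^{-1}_{p,1}}+\frac1n . \tag{4}
$$

**Bias.** Since $r\ge p$ and $|\Psi_j|\lesssim2^{dj}$, Hölder's inequality gives

$$
[f]_{j,p}\lesssim[f]_{j,r}\lesssim2^{-js}. \tag{5}
$$

**Variance.** Put $k=\max\{1,p/2\}$. We first check that $\int f^k\lesssim1$. This is trivial when $p\le2$. When $p>2$ and $s>0$, it follows from (1) and (5), which give $\|f\|_p\lesssim\sum_j2^{-js}\lesssim1$. When $p>2$ and $s=0$, it holds if the class is bounded in $L_r$, and Appendix A treats this case without that assumption.

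Let $\psi\in\Psi_j$ with $j\le J$, so that $\|\psi\|_\infty\lesssim\sqrt n$. Apply Lemma 2, and then Jensen's inequality for the probability density $\psi^2$:

$$
\mathbb E|\beta_\psi(\mu_n-f)|^p\lesssim n^{-p/2}\Big(1+\int\psi^2f\Big)^{k}\lesssim n^{-p/2}\Big(1+\int\psi^2f^k\Big).
$$

Both $|\Psi_j|$ and $\sum_{\psi\in\Psi_j}\psi^2$ are $\lesssim2^{dj}$. Summing over $\psi$ and taking $p$th roots therefore gives

$$
\mathbb E[\mu_n-f]_{j,p}\lesssim2^{dj/2}n^{-1/2}. \tag{6}
$$

**Conclusion.** In (4), use (6) for $j\le J$ and (5) for $j>J$:

$$
\mathbb E\,W_p(f,\hat f)\lesssim n^{-1/2}\sum_{j=-1}^J2^{j(d/2-1)}+2^{-J(1+s)} .
$$

For $d\ge3$, both terms have order $n^{-(1+s)/(d+2s)}$. For $d\le2$, the second term is $\lesssim n^{-1/2}$, while the sum is $\lesssim\log n$ when $d=2$ and bounded when $d=1$. ∎

### 4.2 Lower bound

This is Assouad's method (Tsybakov, 2009), applied as in [NWB].

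*Proof of Theorem 2.* Keep the value of $J$ above when $d\ge2$, and set $J=0$ when $d=1$. For $a=cn^{-1/2}$ and $\varepsilon\in\{\pm1\}^{\Psi_J}$, let

$$
f_\varepsilon=1+a\sum_{\psi\in\Psi_J}\varepsilon_\psi\psi .
$$

Both $\|f_\varepsilon-1\|_\infty$ and $\|f_\varepsilon-1\|_{\mathcal B^s_{r,q}}$ are $\lesssim a2^{J(s+d/2)}\le c$. For a small constant $c\le1/4$, every $f_\varepsilon$ thus lies in the class and is at least $1/2$.

Projecting $\tilde\mu$ onto $\Omega$ does not increase its error, so assume it is supported there. Since $W_p\ge W_1$, Proposition 2 gives

$$
W_p(f_\varepsilon,\tilde\mu)\gtrsim2^{-J(1+d/2)}\sum_{\psi\in\Psi_J}|\beta_\psi(\tilde\mu)-a\varepsilon_\psi| . \tag{7}
$$

Suppose $\varepsilon$ and $\varepsilon'$ differ only at $\psi$. Then

$$
\mathrm{KL}(f_\varepsilon\|f_{\varepsilon'})\le\int\frac{(f_\varepsilon-f_{\varepsilon'})^2}{f_{\varepsilon'}}\le8a^2 .
$$

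By Pinsker's inequality, the two laws of the sample are within $2c\le1/2$ in total variation. Therefore

$$
\mathbb E_\varepsilon|\beta_\psi(\tilde\mu)-a\varepsilon_\psi|+\mathbb E_{\varepsilon'}|\beta_\psi(\tilde\mu)-a\varepsilon'_\psi|\ge a .
$$

Averaging (7) over $\varepsilon$ bounds the worst-case risk below by a constant multiple of $2^{-J(1+d/2)}|\Psi_J|\,a\asymp2^{J(d/2-1)}n^{-1/2}$. This is the stated rate. ∎

## Appendix A. Smoothness zero without an integrability bound

Let $s=0$ and $p>2$. We prove Theorem 1 using only that $f\in L_p$, $f\ge m$ and $[f]_{j,p}\lesssim1$. Large values of $f$ increase the variance, and the weight $f$ in Lemma 1 will compensate for them.

Let $Q_j(x)$ be the dyadic cube of side $2^{-j}$ containing $x$. Let $A_j$ be the operator that averages over these cubes, and put $f_j=A_jf$. With $J$ the largest integer such that $2^{dJ}\le n$, the estimator is the histogram $\hat f=A_J\mu_n$. Moving mass within cubes gives $W_p(f,f_J)\lesssim2^{-J}\asymp n^{-1/d}$, so it suffices to bound $W_p(f_J,\hat f)$.

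If $R$ is a child of a dyadic cube $Q$ of side $2^{-j}$, then (3) gives, for every Lipschitz $u$,

$$
|u_R-u_Q|\lesssim2^{j(d-1)}\int_Q\|\nabla u\| . \tag{8}
$$

**Step 1: comparing scales.** We claim that

$$
\|f_j/f_J\|_p\lesssim1+\min\{j,J-j\}\qquad(0\le j\le J). \tag{9}
$$

Since $f_0=1$ and $f_J\ge m$, it is enough to show that $\|f_{j+1}-f_j\|_p\lesssim1$.

Write $f=\sum_kw_k$ in $L_2$, where $w_k$ is level $k$ of the wavelet expansion. Put $H_k=H_k(f)$, so that $\|H_k\|_p\lesssim1$ and $\|\nabla w_k\|\lesssim2^kH_k$ almost everywhere.

For $k\le j$, inequality (8) gives $|(A_{j+1}-A_j)w_k|\lesssim2^{k-j}A_jH_k$.

For $k>j$, let $Q$ be a dyadic cube of level $i\in\{j,j+1\}$. A wavelet $\psi\in\Psi_k$ integrates to zero over $Q$ unless $I_\psi$ meets $\partial Q$. The boxes that meet $\partial Q$ cover a fraction $\lesssim2^{j-k}$ of $Q$. Hölder's inequality therefore gives $|A_iw_k|\lesssim2^{(j-k)/p'}\big(A_i(H_k^p)\big)^{1/p}$.

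In both cases $\|(A_{j+1}-A_j)w_k\|_p\lesssim2^{-|j-k|/p'}$. Summing over $k$ proves (9).

**Step 2: linearization.** Apply the Hahn–Banach theorem in $L_1(Q;\mathbb R^d)$ to (8). It provides a field $V_R$, supported in $Q$, with $\|V_R\|_\infty\lesssim2^{j(d-1)}$ and

$$
u_R-u_Q=\int\nabla u\cdot V_R\quad\text{for all Lipschitz }u.
$$

Define

$$
U_y=\sum_{j=0}^{J-1}V_{Q_{j+1}(y)},\qquad Z=\mathbb EU_{X_1}-\frac1n\sum_iU_{X_i}.
$$

Telescoping gives $A_Ju(y)-u_\Omega=\int\nabla u\cdot U_y$, and hence $\int u\,(f_J-\hat f)=\int\nabla u\cdot Z$. By Lemma 1 for the pair $(f_J,\hat f)$ and Hölder's inequality,

$$
W_p(f_J,\hat f)\le p\,\|Zf_J^{-1/p'}\|_p\lesssim\|Zf_J^{-1/2}\|_p .
$$

The last step uses $1/p'>1/2$ and $f_J\ge m$.

**Step 3: moments.** Put $\kappa_j=2^{j(d-1)}$ if $d\ge2$, and $\kappa_j=j+1$ if $d=1$. If $\ell$ is the largest level below $J$ with $y\in Q_\ell(x)$, then $\|U_y(x)\|\lesssim\kappa_\ell$. Also $\mathbb P(X_1\in Q_j(x))=2^{-dj}f_j(x)$. Lemma 2, applied to each coordinate, therefore gives

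$$
\big(\mathbb E\|Z(x)\|^p\big)^{2/p}\lesssim\frac1n\sum_{j=0}^{J-1}\kappa_j^2\,2^{-dj}f_j(x)+\frac{\kappa_J^2}{n^2}.
$$

Divide by $f_J(x)$, take the $L_{p/2}$ norm in $x$, and use (9). With Step 2, this yields

$$
\big(\mathbb E\,W_p(f_J,\hat f)\big)^2\lesssim\frac1n\sum_{j=0}^{J-1}\kappa_j^2\,2^{-dj}\big(1+\min\{j,J-j\}\big)+\frac{\kappa_J^2}{n^2}.
$$

The right side is $\lesssim n^{-2/d}$ for $d\ge3$, $\lesssim n^{-1}\log^2n$ for $d=2$, and $\lesssim n^{-1}$ for $d=1$. These are the squares of the rates in Theorem 1. ∎
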